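\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hm}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\pae}{\partial^{\rm e}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}\,:}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Polarization and rigidity in Gauss space]{Polarization and the rigidity problem\\ for Gaussian symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

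\begin{abstract}
We give a short proof of the theorem of Cagnetti, Colombo, De Philippis and Maggi that characterizes rigidity in Ehrhard's perimeter inequality through essential connectedness. If the vertical sections of a set are half-lines, then its Ehrhard symmetral is a single polarization of the set. Both implications of the theorem follow from the resulting formula for the loss of perimeter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A symmetrization inequality is called rigid when its only equality cases are the symmetric ones. For Steiner's perimeter inequality, sufficient conditions for rigidity were found by Chleb\'{\i}k, Cianchi and Fusco \cite{CCF}. For its Gaussian counterpart, Ehrhard's inequality, Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM} obtained a necessary and sufficient condition, and introduced essential connectedness in order to state it. Rigidity was then studied for Steiner's and spherical symmetrization in \cite{CCDM2,CPS}; see \cite{Cag} for a survey, and \cite{BCJ} for a recent rearrangement in Gauss space that raises the same question.

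The proof in \cite{CCDM} is long. It develops the fine properties of extended real valued functions of generalized bounded variation, and then treats the two implications separately, each by a case-by-case blow-up analysis. We prove the same theorem, under the same hypotheses, by one computation with densities of sets.

In sections \ref{s:ehrhard} and \ref{s:rigidity} we recall the setting and state the theorem. In section \ref{s:idea} we describe the new argument and its relation to earlier work. Section \ref{s:gmt} lists the standard facts that we use, and section \ref{s:proof} contains the proof. Like \cite{CCDM}, we start from a known necessary condition for equality, Theorem \ref{t:A} below. For completeness, its proof is included in section \ref{s:A}.

\subsection{Gaussian perimeter and Ehrhard's symmetrization}\label{s:ehrhard}
Let $n\ge2$, and write points of $\R^n$ as $x=(z,t)$ with $z\in\R^{n-1}$ and $t\in\R$. For a Lebesgue measurable set $A\subset\R^m$, let $\theta(A,x)$ be the Lebesgue density of $A$ at $x$, when it exists. We put
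\[
A^{(s)}=\{x:\theta(A,x)=s\}\,,\qquad \pae A=\R^m\setminus\big(A^{(0)}\cup A^{(1)}\big)\,.
\]
With $\Hm^k_\g=(2\pi)^{-k/2}e^{-|x|^2/2}\,\Hm^k$, the Gaussian perimeter of a measurable set $E\subset\R^n$ is
\[
P_\g(E)=\Hm^{n-1}_\g(\pae E)\in[0,\infty]\,.
\]
Let $\Phi(s)=\Hm^1_\g((s,\infty))$, and let $\Psi=\Phi^{-1}:[0,1]\to[-\infty,\infty]$. Given a measurable function $v:\R^{n-1}\to[0,1]$, a measurable set $E\subset\R^n$ is {\it $v$-distributed} if its sections $E_z=\{t:(z,t)\in E\}$ satisfy $\Hm^1_\g(E_z)=v(z)$ for a.e.\ $z$. The Ehrhard symmetral \cite{Ehr} of any such set is
\[
F[v]=\big\{(z,t):t>\Psi(v(z))\big\}\,.
\]
The reflection $g(z,t)=(z,-t)$ preserves $P_\g$ and the class of $v$-distributed sets. The next result is due, in this generality, to Cianchi, Fusco, Maggi and Pratelli \cite[Section 4.1]{CFMP}.

\begin{theoremletter}\label{t:A}
If $E$ is $v$-distributed and $P_\g(E)<\infty$, then $P_\g(F[v])\le P_\g(E)$. If equality holds, then for a.e.\ $z$ the section $E_z$ is $\Hm^1$-equivalent to $F[v]_z$ or to $g(F[v])_z$.
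\end{theoremletter}

\subsection{Essential connectedness and the characterization of rigidity}\label{s:rigidity}
Denote by $\M(v)$ the family of $v$-distributed sets $E$ with $P_\g(E)=P_\g(F[v])<\infty$. Theorem \ref{t:A} allows the orientation of the half-line $E_z$ to depend on $z$. The rigidity problem asks for which $v$ it cannot.

The answer involves the approximate upper and lower limits
\[
v^\vee(z)=\inf\big\{s\in\R:z\in\{v>s\}^{(0)}\big\}\,,\qquad
v^\wedge(z)=\sup\big\{s\in\R:z\in\{v<s\}^{(0)}\big\}\,,
\]
and the following definition from \cite{CCDM}. A Borel set $K\subset\R^{n-1}$ {\it essentially disconnects} a measurable set $G\subset\R^{n-1}$ if there are Borel sets $G_+$ and $G_-$, both of positive $\Hm^{n-1}$-measure, which partition $G$ modulo $\Hm^{n-1}$ and satisfy
\[
\Hm^{n-2}\Big(\big(G^{(1)}\cap\pae G_+\cap\pae G_-\big)\setminus K\Big)=0\,.
\]

\begin{theorem}[{\cite[Theorem 1.3]{CCDM}}]\label{t:main}
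Let $v:\R^{n-1}\to[0,1]$ be Lebesgue measurable, with $P_\g(F[v])<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] every $E\in\M(v)$ is $\Hm^n$-equivalent to $F[v]$ or to $g(F[v])$;
\item[(ii)] $\{0<v<1\}$ is not essentially disconnected by $\{v^\wedge=0\}\cup\{v^\vee=1\}$.
\end{enumerate}
\end{theorem}

\subsection{Polarization and the cost of a partial reflection}\label{s:idea}
Changing $v$ on a null set affects neither (i) nor (ii), so from now on $v$ is a Borel function. We abbreviate
\[
f=\Psi\circ v\,,\qquad F=F[v]\,,\qquad G=\{0<v<1\}\,,\qquad K=\{v^\wedge=0\}\cup\{v^\vee=1\}\,.
\]
Given disjoint Borel sets $G_+$ and $G_-$ with union $G$, we reflect $F$ above $G_-$, and we consider the part of the interface that lies outside $K$:
\begin{align}
E&=\big(F\setminus(G_-\times\R)\big)\cup\big(g(F)\cap(G_-\times\R)\big)\,,\label{e:E}\\
\Sigma&=\big(G^{(1)}\cap\pae G_+\cap\pae G_-\big)\setminus K\,.\label{e:Sigma}
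\end{align}
Theorem \ref{t:main} is a direct consequence of Theorem \ref{t:A} and of the following statement.

\begin{theorem}\label{t:cost}
Assume that $P_\g(F)<\infty$, and let $E$ and $\Sigma$ be given by \eqref{e:E} and \eqref{e:Sigma}. There are Borel sets $W\subset\R^n$ and $\Sigma_k\subset\R^{n-1}$, $k\in\N$, with $\bigcup_k\Sigma_k=\Sigma$, such that
\begin{gather}
P_\g(E)=P_\g(F)+2\,\Hm^{n-1}_\g(W)\,,\label{e:cost}\\
\bigcup_{k\in\N}\Sigma_k\times(k,\infty)\subset W\subset\Sigma\times(0,\infty)\,.\label{e:wall}
\end{gather}
In particular, $E\in\M(v)$ if and only if $\Hm^{n-2}(\Sigma)=0$.
\end{theorem}

\begin{example}
Take $n=2$, $v\equiv\Phi(a)$ with $a\in\R$, and $G_-=(-\infty,0)$. Then $\Sigma=\{0\}$. The reflection creates two vertical walls, $W=\{0\}\times(|a|,\infty)$ and $g(W)$, and it raises the perimeter by $2\,\Phi(|a|)$.
\end{example}

The reason for \eqref{e:cost} is that, in the upper half-space, $F$ is the union of $E$ and $g(E)$, while $g(F)$ is their intersection. This says that $F$ is the {\it polarization} of $E$ with respect to $\{t=0\}$. Polarization goes back to Wolontis \cite{Wol}, and is a standard way of proving rearrangement inequalities \cite{BT,BS}. It is well known that it does not increase perimeter. The exact form of this fact that we need, Proposition \ref{p:pol}, is a variant of the classical formulas for the perimeter of a union and of an intersection \cite[Theorem 16.3]{Mag}, and we claim no novelty for it. What appears to be new is its application to Ehrhard's rigidity problem.

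From \cite{CCDM} we borrow the competitor \eqref{e:E}, the exhaustion of $\Sigma$ by sets on which $f$ is approximately bounded, and the use of Federer's criterion to show that the competitor has finite perimeter. No result proved there is used. The proof of Theorem \ref{t:cost} does not use that $f$ has generalized bounded variation, and it involves no jump sets, normal vectors or blow-ups. The rectifiability of $\Sigma$, which is the main difficulty in the proof that (ii) implies (i) in \cite{CCDM}, plays no role either. Indeed, $\Sigma$ enters only through \eqref{e:wall}, and a cylinder over an arbitrary set is negligible exactly when its base is.

\section{Tools from Geometric Measure Theory}\label{s:gmt}

\subsection{Density points}
The sets $A^{(0)}$, $A^{(1)}$ and $\pae A$ are Borel, and do not change if $A$ is modified on a Lebesgue null set. A set and its complement have the same essential boundary. If $A\cap S=B\cap S$, then $A\Delta B$ has density zero at every point of $S^{(1)}$, so that
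\begin{equation}\label{e:local}
A\cap S=B\cap S\qquad\Longrightarrow\qquad S^{(1)}\cap\pae A=S^{(1)}\cap\pae B\,.
\end{equation}
Having density $0$ or $1$ can be tested on cylinders instead of balls. Hence, for measurable $A\subset\R^{n-1}$,
\begin{equation}\label{e:product}
(A\times\R)^{(1)}=A^{(1)}\times\R\,,\qquad\pae(A\times\R)=(\pae A)\times\R\,.
\end{equation}

\subsection{Sets of finite perimeter}
Let $A\subset\R^n$ be measurable. By Federer's criterion \cite[4.5.11]{Fed}, if $\pae A$ has locally finite $\Hm^{n-1}$-measure, then $A$ has locally finite perimeter. By Federer's theorem \cite[Theorem 3.61]{AFP}, a set of locally finite perimeter has density $0$, $1/2$ or $1$ at $\Hm^{n-1}$-a.e.\ point. Thus
\begin{equation}\label{e:federer}
P_\g(A)<\infty\qquad\Longrightarrow\qquad\theta(A,x)\in\{0,\tfrac12,1\}\quad\text{for $\Hm^{n-1}$-a.e.\ $x\in\R^n$}\,.
\end{equation}
This is the only fact about sets of finite perimeter that is needed to prove Theorem \ref{t:cost}.

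\subsection{Negligible cylinders}
The next lemma is standard (compare \cite[2.10.25, 2.10.45]{Fed}). We include the covering argument.

\begin{lemma}\label{l:null}
Let $A\subset\R^{n-1}$ be any set and let $J\subset\R$ be a non-empty open interval. Then $\Hm^{n-1}(A\times J)=0$ if and only if $\Hm^{n-2}(A)=0$.
\end{lemma}

\begin{proof}
We may assume that $J$ has length $\ell\le1$. A set is $\Hm^d$-negligible if and only if, for every $\e\in(0,1)$, it is covered by an at most countable family of balls whose radii satisfy $\sum_ir_i^d<\e$. (When $d=0$ the family has to be empty.)

Suppose that balls $B(z_i,r_i)$ cover $A$ and that $\sum_ir_i^{n-2}<\e$. Then $r_i<1$, and $B(z_i,r_i)\times J$ is covered by at most $2/r_i$ balls of radius $2r_i$. The $(n-1)$-th powers of all these radii add up to at most $2^n\e$.

Conversely, suppose that balls $B((z_i,t_i),r_i)$ cover $A\times J$ and that $\sum_ir_i^{n-1}<\e\ell/2$. Then
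\[
\int_J\ \sum_{\{i\,:\,|t-t_i|<r_i\}}r_i^{n-2}\,dt\le2\sum_ir_i^{n-1}<\e\ell\,.
\]
So the integrand is less than $\e$ at some $t\in J$, and the balls $B(z_i,r_i)$ with $|t-t_i|<r_i$ cover $A$.
\end{proof}

\section{Rigidity in Ehrhard's inequality}\label{s:proof}

In section \ref{s:pol} we compute the perimeter lost in a polarization. We deduce Theorem \ref{t:cost} in section \ref{s:cost}, and Theorem \ref{t:main} in section \ref{s:main}. Throughout, $H=\{(z,t):t>0\}$, and we write $A'$ for $g(A)$.

\subsection{Gaussian perimeter under polarization}\label{s:pol}
In this subsection only, $E$ and $F$ denote general Borel sets.

\begin{proposition}\label{p:pol}
Let $E,F\subset\R^n$ be Borel sets such that $P_\g(F)<\infty$ and
\begin{equation}\label{e:pol}
F\cap H=(E\cup E')\cap H\,,\qquad F'\cap H=(E\cap E')\cap H\,.
\end{equation}
Set $S=(F\setminus F')\cap H$ and $W=S^{(1)}\cap\pae E$. Then, as an identity in $[0,\infty]$,
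\[
P_\g(E)=P_\g(F)+2\,\Hm^{n-1}_\g(W)\,.
\]
\end{proposition}

\begin{proof}
By \eqref{e:pol},
\begin{equation}\label{e:order}
1_{F'}\le1_E\le1_F\,,\qquad1_{F'}\le1_{E'}\le1_F\,,\qquad1_E+1_{E'}=1_F+1_{F'}\qquad\text{on $H$}\,.
\end{equation}
As $H$ is open, the same relations hold for the densities at any point of $H$ where these exist.

\step{one} We fold both perimeters onto $H$. Let $B$ be a ball centered on $\partial H$. Integrating the last relation in \eqref{e:order} over $B\cap H$, we get $\Hm^n(E\cap B)=\Hm^n(F\cap B)$. Hence
\[
\pae E\cap\partial H=\pae F\cap\partial H\,.
\]
For a Borel set $A$, let $N_A=1_{\pae A}+1_{\pae A'}$. Since $g$ preserves $\Hm^{n-1}_\g$,
\[
P_\g(A)=\Hm^{n-1}_\g(\pae A\cap\partial H)+\int_HN_A\,d\Hm^{n-1}_\g\,.
\]
It therefore suffices to prove that
\begin{equation}\label{e:folded}
\int_HN_E\,d\Hm^{n-1}_\g=\int_HN_F\,d\Hm^{n-1}_\g+2\,\Hm^{n-1}_\g(W)\,.
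\end{equation}

\step{two} We look at $S^{(1)}$, which is a subset of $H$. At its points $F$ has density $1$ and $F'$ has density $0$. By \eqref{e:pol}, the sets $E$ and $E'$ are complementary inside $S$, so $S^{(1)}\cap\pae E'=W$ by \eqref{e:local}. Thus
\begin{equation}\label{e:onS}
N_F=0\quad\text{and}\quad N_E=2\cdot1_W\qquad\text{on $S^{(1)}$}\,.
\end{equation}
If $\Hm^{n-1}_\g(W)=\infty$, both sides of \eqref{e:folded} are infinite. We may then assume $\Hm^{n-1}_\g(W)<\infty$, and it remains to show that $N_E=N_F$ at $\Hm^{n-1}$-a.e.\ point of $H\setminus S^{(1)}$.

\step{three} We check that $P_\g(E)<\infty$. Let $x\in H\setminus S^{(1)}$ be such that $N_F(x)=0$. Then $\theta(F,x)$ and $\theta(F',x)$ belong to $\{0,1\}$. They are equal, since their difference is $\theta(S,x)\ne1$. By \eqref{e:order}, $E$ and $E'$ have this same density at $x$, and so $N_E(x)=0$. Hence $N_E\le2N_F$ on $H\setminus S^{(1)}$. Together with \eqref{e:onS} and step one, this gives $P_\g(E)<\infty$.

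\step{four} We can now apply \eqref{e:federer} to $E$, $E'$, $F$ and $F'$. At $\Hm^{n-1}$-a.e.\ $x\in H\setminus S^{(1)}$, their four densities exist and lie in $\{0,\frac12,1\}$. Moreover $\theta(F,x)-\theta(F',x)=\theta(S,x)\ne1$, so none of these three values lies strictly between $\theta(F',x)$ and $\theta(F,x)$. By \eqref{e:order}, each of $\theta(E,x)$ and $\theta(E',x)$ equals $\theta(F,x)$ or $\theta(F',x)$, and the two pairs have the same sum. The pairs therefore agree up to order, and $N_E(x)=N_F(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:cost}}\label{s:cost}
We return to the notation of section \ref{s:idea}.

\begin{proof}[Proof of Theorem \ref{t:cost}]
{\it Step one}\,: We prove \eqref{e:cost}. For every $z$, the sections $E_z$ and $E'_z$ are, in some order,
\[
F_z=(f(z),\infty)\qquad\text{and}\qquad F'_z=(-\infty,-f(z))\,.
\]
Hence $E$ is $v$-distributed, $E\cup E'=F\cup F'$, and $E\cap E'=F\cap F'$. Also $F'\cap H\subset F$, because $t>0$ and $-t>f(z)$ imply $t>f(z)$. Thus \eqref{e:pol} holds, and Proposition \ref{p:pol} gives \eqref{e:cost} with
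\[
S=\big\{(z,t):-t\le f(z)<t\big\}\,,\qquad W=S^{(1)}\cap\pae E\,.
\]

\step{two} We define the sets $\Sigma_k$. For integers $k\ge1$, let
\[
G_k=\{|f|<k\}=\{\Phi(k)<v<1-\Phi(k)\}\,,\qquad\Sigma_k=G_k^{(1)}\cap\pae G_+\,.
\]
By the definition of $v^\wedge$ and $v^\vee$, a point $z$ lies outside $K$ if and only if, for some $\e>0$, both $\{v<\e\}$ and $\{v>1-\e\}$ have density zero at $z$. In other words,
\[
\R^{n-1}\setminus K=\bigcup_kG_k^{(1)}\subset G^{(1)}\,.
\]
The sets $G_+$ and $G_-$ are complementary inside $G$, so $G^{(1)}\cap\pae G_+=G^{(1)}\cap\pae G_-$ by \eqref{e:local}. It follows that $\Sigma=\bigcup_k\Sigma_k$.

\step{three} We prove \eqref{e:wall}. Since $S\subset(F\setminus F')\cap(G\times\R)$, the definition \eqref{e:E} gives $E\cap S=(G_+\times\R)\cap S$. By \eqref{e:local} and \eqref{e:product},
\[
W=S^{(1)}\cap\big((\pae G_+)\times\R\big)\,.
\]
The formula for $S$ shows that $G_k\times(k,\infty)\subset S$ and $S\cap\{t<k\}\subset G_k\times\R$. Passing to points of density one, we obtain
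\[
G_k^{(1)}\times(k,\infty)\subset S^{(1)}\,,\qquad S^{(1)}\cap\{t<k\}\subset G_k^{(1)}\times\R\,.
\]
Intersecting with $(\pae G_+)\times\R$ yields $\Sigma_k\times(k,\infty)\subset W$ and $W\cap\{t<k\}\subset\Sigma_k\times\R$. As $k$ is arbitrary and $W\subset H$, this proves \eqref{e:wall}.

Finally, by \eqref{e:cost}, $E\in\M(v)$ if and only if $\Hm^{n-1}(W)=0$. By \eqref{e:wall} and Lemma \ref{l:null}, this happens if and only if $\Hm^{n-2}(\Sigma)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}
A Borel partition of $G$ modulo $\Hm^{n-1}$ can be made into an exact one by modifications on null sets, and these do not change $\Sigma$. So we only consider exact partitions. Let $E$ be given by \eqref{e:E}. The set $F_z\Delta F'_z$ has positive length if $z\in G$, and is empty otherwise. Hence, by Fubini's theorem,
\begin{equation}\label{e:trivial}
\Hm^n(E\Delta F)=0\iff\Hm^{n-1}(G_-)=0\,,\qquad\Hm^n(E\Delta F')=0\iff\Hm^{n-1}(G_+)=0\,.
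\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}, (i) implies (ii)]
If (ii) fails, there is a partition $\{G_+,G_-\}$ of $G$ into Borel sets of positive measure with $\Hm^{n-2}(\Sigma)=0$. The set \eqref{e:E} belongs to $\M(v)$ by Theorem \ref{t:cost}. By \eqref{e:trivial} it is equivalent neither to $F$ nor to $F'$, so (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, (ii) implies (i)]
Let $\widetilde E\in\M(v)$, which we may take to be a Borel set. By Fubini's theorem,
\[
G_+=\big\{z\in G:\Hm^1(\widetilde E_z\Delta F_z)=0\big\}\qquad\text{and}\qquad G_-=G\setminus G_+
\]
are Borel sets. By Theorem \ref{t:A}, $\widetilde E$ is $\Hm^n$-equivalent to the corresponding set $E$ in \eqref{e:E}. Thus $E\in\M(v)$, and $\Hm^{n-2}(\Sigma)=0$ by Theorem \ref{t:cost}. By (ii), one of $G_+$ and $G_-$ is negligible, and \eqref{e:trivial} completes the proof.
\end{proof}

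\section{The necessary condition for equality}\label{s:A}

For the reader's convenience we prove Theorem \ref{t:A}. Nothing in this section is new: the argument is a version of the usual slicing proof of perimeter inequalities under symmetrization \cite{CCF,CFMP}. Let $I(s)=e^{-\Psi(s)^2/2}$, a continuous function on $[0,1]$. We use the Gauss--Green formula, the lower semicontinuity of $P_\g$ on open sets under local convergence in measure, and the following two classical facts.

\begin{enumerate}
\item[(a)] {\it Slicing} \cite[Section 3.11]{AFP}. If $E$ has locally finite perimeter and outer unit normal $(\nu_z,\nu_t)\in\R^{n-1}\times\R$, then for every Borel function $h\ge0$ on $\R^n$,
\[
\int_{\pae E}h\,|\nu_t|\,d\Hm^{n-1}=\int_{\R^{n-1}}\sum_{t\in\pae(E_z)}h(z,t)\,dz\,.
\]
\item[(b)] {\it Gaussian isoperimetry on the line} \cite[Proposition 3.1]{CFMP}. Every measurable $A\subset\R$ satisfies $\sum_{t\in\pae A}e^{-t^2/2}\ge I(\Hm^1_\g(A))$. Equality holds only if $A$ is equivalent to a half-line, to $\emptyset$, or to $\R$.
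\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:A}]
By Federer's criterion, $E$ has locally finite perimeter. Put
\[
\rho(z)=\frac{e^{-|z|^2/2}}{(2\pi)^{(n-1)/2}}\,,\qquad u(z)=\int_{E_z}e^{-t^2/2}\,dt\,,\qquad p(z)=\sum_{t\in\pae(E_z)}e^{-t^2/2}\,.
\]
Then $u=\sqrt{2\pi}\,v$ a.e., and $p\in L^1_{\rm loc}(\R^{n-1})$ by (a).

\step{one} We bound $P_\g(E)$ from below. Let $T\in C^1_c(\R^{n-1};\R^{n-1})$ and $\psi\in C^1_c(\R^{n-1})$ satisfy $|T|^2+\psi^2\le\rho^2$. Apply the Gauss--Green formula to the horizontal field $(e^{-t^2/2}\,T(z),0)$. This is legitimate by dominated convergence, since a cut-off in $t$ adds no term to the divergence. Together with (a), it gives
\[
\int_{\R^{n-1}}\big(u\operatorname{div}T+p\,\psi\big)\,dz=\int_{\pae E}e^{-t^2/2}\big(T\cdot\nu_z+\psi\,|\nu_t|\big)\,d\Hm^{n-1}\le P_\g(E)\,.
\]
Taking the supremum over $T$ and $\psi$, we find that $u\in BV_{\rm loc}(\R^{n-1})$ and $\A(p)\le P_\g(E)$. Here, for $0\le q\in L^1_{\rm loc}(\R^{n-1})$, we have set
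\[
\A(q)=\int\rho\,d\big|(Du,q\,dz)\big|=\int\rho\,\sqrt{|\nabla u|^2+q^2}\,dz+\int\rho\,d|D^su|\,,
\]
where $Du=\nabla u\,dz+D^su$ is the Lebesgue decomposition of $Du$.

\step{two} We show that $P_\g(F[v])\le\A(I(v))$. Let $\eta_\e$ be standard mollifiers, $0<\e<1/2$, and let $v_\e=\e+(1-2\e)\,v*\eta_\e$. Then $v_\e\to v$ a.e., so $F[v_\e]\to F[v]$ locally in measure. The set $F[v_\e]$ is the epigraph of the smooth function $\Psi(v_\e)$, and $I(v_\e)\,|\nabla\Psi(v_\e)|=\sqrt{2\pi}\,|\nabla v_\e|$. With $\lambda=(Du,I(v)\,dz)$, for every open ball $D\subset\R^{n-1}$ we get
\begin{align*}
\Hm^{n-1}_\g\big(\partial F[v_\e]\cap(D\times\R)\big)&=\int_D\rho\,\sqrt{2\pi|\nabla v_\e|^2+I(v_\e)^2}\,dz\\
&\le\int_D\rho\,\big(|\lambda|*\eta_\e\big)\,dz+\int_D\rho\,\big|I(v_\e)-I(v)*\eta_\e\big|\,dz\,.
\end{align*}
As $\e\to0$, the last integral tends to zero by dominated convergence, and the one before it has upper limit at most $\int\rho\,d|\lambda|=\A(I(v))$. The claim follows by lower semicontinuity, on letting $D$ increase to $\R^{n-1}$.

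\step{three} By (b), $I(v)\le p$ a.e., and therefore
\[
P_\g(F[v])\le\A(I(v))\le\A(p)\le P_\g(E)<\infty\,.
\]
If $P_\g(E)=P_\g(F[v])$, then $p=I(v)$ a.e., because $\sqrt{|\nabla u|^2+q^2}$ is strictly increasing in $q\ge0$. By (b), for a.e.\ $z$ the section $E_z$ is then equivalent to a possibly degenerate half-line of Gaussian measure $v(z)$, that is, to $F[v]_z$ or to $g(F[v])_z$.
\end{proof}

\end{document}
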